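# Non-overlapping maps into a Riemann surface: a global chart, the homotopy type, and infinitely many discs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Previous results

Radnell and Schippers [RS2] considered the space $\mathcal O_{qc}(\Sigma)$ of $n$-tuples of non-overlapping, quasiconformally extendible conformal maps of the disc into a Riemann surface with $n$ marked points. Using local charts, they proved that it is a complex Banach manifold.

For compact $\Sigma$ of genus $g$ with $2g-2+n>0$, they proved two further results.

* The Teichmüller space of the complement of the discs, modulo boundary Dehn twists, is the rigged Teichmüller space [RS1].
* This quotient fibres holomorphically over the Teichmüller space of the punctured surface, and the fibres are spaces $\mathcal O_{qc}$ [RS3].

Later work treats Weil–Petersson riggings [RSS1], period maps in genus zero [RSS2] and analytic riggings [MP], always for finitely many discs in a compact surface. Fortier Bourque [FB] determined the homotopy types of spaces of conformal embeddings between surfaces of finite type, in the much coarser compact-open topology. Schippers and Staubach [SS, §4] ask whether the finite-type theory extends to "more general surfaces, say those with infinite genus and/or infinitely many riggings".

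We allow any surface and any closed discrete set of marked points, and we determine the manifold globally. We also answer the question of [SS] for the two results listed above.

### Definitions

Write $\mathbb D_r=\{|z|<r\}$, $\mathbb D=\mathbb D_1$, $\mathbb H$ for the upper half-plane, and $\mathbf e(\tau)=e^{2\pi i\tau}$. We abbreviate quasiconformal to qc.

Let $\Sigma$ be a Riemann surface and $P\subset\Sigma$ a nonempty closed discrete set such that $X=\Sigma\setminus P$ is hyperbolic. This excludes only the sphere with one or two marked points and the plane with one.

A **rigging** is a family $\phi=(\phi_p)_{p\in P}$ of injective holomorphic maps $\phi_p:\mathbb D\to\Sigma$ with $\phi_p(0)=p$ and pairwise disjoint images. The riggings form the Goluzin–Lebedev class $\mathcal G$. A rigging is **uniform** if, for some $K$, the $\phi_p$ extend to $K$-qc embeddings of $\mathbb D_2$ with pairwise disjoint images. By a radial stretch, $2$ may be replaced by any fixed $R>1$.

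Let $\Pi:\mathbb H\to X=\mathbb H/\Gamma$ be the universal covering. For each $p$ choose $A_p\in PSL_2(\mathbb R)$ conjugating $\tau\mapsto\tau+1$ to a primitive parabolic $\gamma_p\in\Gamma$ belonging to $p$. The formula $\Pi\circ A_p=\Pi_p\circ\mathbf e$ defines a covering $\Pi_p:\mathbb D\setminus\{0\}\to X$, which extends by $\Pi_p(0)=p$.

Every rigging lifts uniquely as
$$\phi_p=\Pi_p\circ f_p,\qquad f_p:\mathbb D\to\mathbb D\text{ univalent},\quad f_p(0)=0.$$
The extensions of a uniform rigging lift in the same way. The **depth** of $\phi$ at $p$ is
$$m_p=1-\log|f_p'(0)|\ge1.$$
Let $\mathcal O(\Sigma,P)$ be the set of uniform riggings of bounded depth. For finite $P$, this is exactly $\mathcal O_{qc}(\Sigma)$.

Let $A^1_\infty$ be the Banach space of holomorphic $v$ on $\mathbb D$ with $\sup(1-|z|^2)|v(z)|<\infty$. By Koebe's estimate, the injection
$$J:\mathcal G\to\ell^\infty(P;A^1_\infty\oplus\mathbb C),\qquad J(\phi)=\big(f_p''/f_p',\,f_p'(0)\big)_p,$$
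has bounded image.

### New results

**Theorem A.**

1. $J(\mathcal O(\Sigma,P))$ is exactly the interior of $J(\mathcal G)$, and it is connected. Thus $\mathcal O(\Sigma,P)$ is a complex Banach manifold with a single chart onto a bounded domain. For finite $P$, this is the complex structure of [RS2].
2. $\mathcal O(\Sigma,P)$ is complete for the Kobayashi distance.
3. Its universal cover is contractible, and its fundamental group is $\ell^\infty(P,\mathbb Z)$. If $|P|=n$, it is homotopy equivalent to $(S^1)^n$.

By (1), the uniformity and depth conditions are forced: no larger class of riggings is open in this chart. Hyperbolicity is also necessary. In the three excluded cases, $\mathbb C^*$ acts on $\Sigma$ fixing $P$, so $\mathcal O_{qc}(\Sigma)$ contains nonconstant entire curves and is not a bounded domain.

Unbounded depth requires weights. A **framed rigging** is a rigging together with branches $b_p=\log f_p'$. We identify it with $b=(b_p)$. For $w:P\to[1,\infty)$, let $B_w$ be the Banach space of families of holomorphic functions on $\mathbb D$ with
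$$\|b\|_w=\sup_p\Big(\|b_p\|_*+\frac{|b_p(0)|}{w_p}\Big)<\infty,\qquad \|u\|_*=\sup_{\mathbb D}(1-|z|^2)|u'(z)|.$$
Let $\Omega_w=\Omega_w(\Sigma,P)$ be the set of framed uniform riggings $b\in B_w$ with $\inf_p m_p/w_p>0$. Every uniform rigging has a framing in $\Omega_w$ for $w=m$.

**Theorem B.** For every $w$, the set $\Omega_w$ is a contractible domain of holomorphy in $B_w$, complete for the Carathéodory distance.

Moreover, let $t\mapsto b^t$ be a family of framed riggings over a connected complex Banach manifold, with each $b_p^t(z)$ holomorphic in $t$. If one member lies in $\Omega_w$, then all do, and $t\mapsto b^t$ is a holomorphic map into $B_w$.

Now let $\phi$ be any uniform rigging. Let $w$ be its depth, and put $Y=\Sigma\setminus\bigcup_p\phi_p(\overline{\mathbb D})$. Extending Beltrami coefficients by zero defines the capping map of Teichmüller spaces
$$\mathcal C:T(Y)\to T(X).$$

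The rigged Teichmüller space $\widetilde T_w$ consists of pairs $(h,\psi)$. Here $h:X\to X'=\Sigma'\setminus P'$ is qc, and $\psi$ is a uniform rigging of $(\Sigma',P')$ whose depth is comparable to $w$ up to a bounded factor. Two pairs are identified if a conformal map realizing Teichmüller equivalence carries one rigging to the other. Put
$$\Lambda_w=\{n\in\mathbb Z^P:\sup_p|n_p|/w_p<\infty\}.$$

**Theorem C.**

1. $\mathcal C$ is a surjective holomorphic split submersion.
2. Its fibre over $[h:X\to X']$ is biholomorphic to $\Omega_w(\Sigma',P')$.
3. $\Lambda_w$ acts freely on $T(Y)$ by boundary Dehn twists, and $h\mapsto(h,h\circ\phi)$ induces a bijection $T(Y)/\Lambda_w\to\widetilde T_w$.
4. If $w$ is bounded, then $\widetilde T_w$ is a complex Banach manifold covered by $T(Y)$, and its fibres over $T(X)$ are the manifolds $\mathcal O(\Sigma',P')$. If $w$ is unbounded, no orbit is discrete, so $T(Y)\to\widetilde T_w$ is nowhere locally injective.

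An example in §4 shows that (1) can fail without uniformity, even for analytic discs with disjoint closures.

## 2. Tools

We use the following standard results. General references are [L, LV, N, Po]. Put $r_0=e^{-2\pi}$.

**(F1) Koebe.** If $f$ is univalent on $\mathbb D$ and $f(0)=0$, then $\|\log f'\|_*\le6$. Also $\ell(z)=\log(f(z)/z)$ satisfies $|\ell(r_0)-\ell(0)|\le1$.

**(F2) Shimizu.** Each $\Pi_p$ is injective on $\mathbb D_{r_0}$, and the sets $\Pi_p(\mathbb D_{r_0})$ are pairwise disjoint. If $\gamma\in A_p^{-1}\Gamma A_p$ does not fix $\infty$, then $\operatorname{Im}\tau\cdot\operatorname{Im}\gamma\tau\le1$.

**(F3) Distortion.** A $K$-qc self-map $g$ of $\mathbb D$ fixing $0$ satisfies Mori's inequality $|g(x)-g(y)|\le16|x-y|^{1/K}$. For $r<1$ it maps $\overline{\mathbb D}_r$ into $\mathbb D_\rho$, where $\rho=\rho(K,r)<1$. Among such maps with $g(1)=1$, both $g$ and $g^{-1}$ depend uniformly continuously, in the sup norm, on the Beltrami coefficient of $g$.

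Let $f:\mathbb D_2\to\mathbb C$ be a $K$-qc embedding, conformal on $\mathbb D$, with $f(0)=0$. Then $f|_{\mathbb D_{3/2}}$ extends to a $K'$-qc map of $\mathbb C$. Consequently, with $a=|f'(0)|$,
$$|f(z)|\le Ca,\qquad |f'(z)|\le Ca(1-|z|)^{\alpha-1}\qquad(z\in\mathbb D),$$
and $f(\mathbb D_{3/2})$ contains the $(a/C)$-neighbourhood of $f(\mathbb D)$. Here $K'$, $C$ and $\alpha>0$ depend only on $K$.

**(F4) Becker and Ahlfors.** If $\|\log f'\|_*\le\frac12$, then $f$ extends to a $3$-qc map of $\mathbb C$. If a univalent $f$ has a $K'$-qc extension to the sphere, and the Schwarzians satisfy $\sup(1-|z|^2)^2|S_g-S_f|<\varepsilon(K')$, then $g$ is univalent.

**(F5) Equivariant extension** [EKK, BR]. Let a holomorphic motion over $\mathbb D$ of a $\Gamma$-invariant set with at least three points commute with $\Gamma$. Then it extends to a holomorphic motion $W_t$ of the sphere commuting with $\Gamma$. The Beltrami coefficient of $W_t$ is holomorphic in $t$ and has norm at most $|t|$.

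**(F6) Teichmüller theory.** Let $Z$ be any hyperbolic surface and $M(Z)$ the unit ball of Beltrami coefficients. The projection $M(Z)\to T(Z)$ is a holomorphic split submersion, and it has a continuous global section [DE]. The kernel of its derivative at $0$ is the annihilator of the integrable holomorphic quadratic differentials. The Teichmüller distance is complete. The Bers embedding centred at any point maps $T(Z)$ onto a domain in the ball of radius $6$. By Ahlfors–Weill, a point of norm $2k<2$ is represented by a coefficient of norm $k$.

**(F7) Holomorphy.** A locally bounded map between complex Banach spaces that is holomorphic on complex lines is holomorphic, and it suffices to test a norming set of functionals. In particular, a locally bounded map into $B_w$ is holomorphic if all the values $b_p(z)$ are holomorphic along holomorphic discs.

Call a qc self-map of a simply connected domain $U\subset\mathbb H$ **trivial** if its conjugate by a Riemann map is the identity on the unit circle. A trivial $K$-qc map moves points a hyperbolic distance at most $C(K)$. The next lemma is essentially due to Earle and McMullen [EM].

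**Lemma 1.**

(a) Trivial $K$-qc self-maps of disjoint simply connected domains $U_j\subset\mathbb H$, extended by the identity, form a $K$-qc map of the sphere.

(b) A qc map $h$ of the sphere that is the identity outside a simply connected domain $U\subset\mathbb H$ is trivial on $U$.

*Proof.* (a) For one domain, bounded displacement makes the extension a homeomorphism. The Bers–Rickman lemma [DH, Lemma 2] says that a homeomorphism which is $K$-qc on an open set and the identity elsewhere is $K$-qc. Compose to treat finitely many domains, and pass to the limit by normality.

(b) Let $R:\mathbb D\to U$ be a Riemann map, and let $\hat h$ be the boundary map of $R^{-1}hR$. If $\hat h\ne\mathrm{id}$, choose an arc $I$ disjoint from $\hat h(I)$. By the theorems of Fatou and Riesz, there are $\xi_1,\xi_2\in I$ at which $R$ has distinct angular limits $x_1,x_2$.

Since $h(x_j)=x_j$, Lindelöf's theorem shows that $R$ also has angular limit $x_j$ at $\hat h(\xi_j)$. Since $\hat h$ preserves orientation, the two chords $[\xi_j,\hat h(\xi_j)]$ cross. Their images are two Jordan curves meeting exactly once, transversally. This is impossible. ∎

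## 3. The domains $\Omega_w$

For a framed rigging $b$, let $\ell_p$ be the branch of $\log(f_p(z)/z)$ with $\ell_p(0)=b_p(0)$, and put
$$\Phi_p^b(\tau)=A_p\Big(\tau+\frac{\ell_p(\mathbf e(\tau))}{2\pi i}\Big),\qquad\tau\in\mathbb H.\tag{1}$$
This is an injective lift of $\phi_p\circ\mathbf e$, and $\Phi^b_p(\tau+1)=\gamma_p\Phi^b_p(\tau)$. Choosing a framing is equivalent to choosing such lifts. Since $\Gamma$ acts freely,
$$\gamma\Phi_p^b(\tau)=\gamma'\Phi_q^b(\tau')\iff p=q,\ \ \tau'=\tau+n,\ \ \gamma=\gamma'\gamma_p^n\ \text{ for some }n\in\mathbb Z.\tag{2}$$

Let $\mathcal Q$ be the group of qc maps of the sphere that commute with $\Gamma$ and are the identity outside $\mathbb H$. By bounded displacement, they descend to qc self-maps of $\Sigma$ fixing $P$. For $W\in\mathcal Q$, write $\tilde b=W\cdot b$ if $W\Phi_p^b=\Phi_p^{\tilde b}$ for all $p$. In that case call $b$ and $\tilde b$ **equivalent**.

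We will use Lemma 1(a) in the following form.

**Gluing.** Let $\theta_p:\mathbb D\to\Sigma$ be uniformly qc embeddings with disjoint images and $\theta_p(0)=p$. Let $\Theta_p:\mathbb H\to\mathbb H$ be lifts of $\theta_p\circ\mathbf e$. Let $\kappa_p$ be uniformly qc self-maps of $\mathbb H$ that commute with $\tau\mapsto\tau+1$ and are the identity on $\mathbb R$. Then some $W\in\mathcal Q$ satisfies $W\Theta_p=\Theta_p\kappa_p$ for all $p$. To see this, apply Lemma 1(a) to the domains $\gamma\Theta_p(\mathbb H)$.

**Lemma 2.** Let $b\in\Omega_w$, and let $W\in\mathcal Q$ be $K$-qc and conformal on every $\Phi^b_p(\mathbb H)$. Then $W\cdot b$ exists, lies in $\Omega_w$, and satisfies $\|W\cdot b\|_w\le C(b,K)$.

*Proof.* Composing $\phi$ with the induced map of $\Sigma$ gives a uniform rigging. The lifts $W\Phi_p^b$ give it a framing $\tilde b$.

Let $d$ be the hyperbolic distance of the right half-plane. By (F1), a framed uniform rigging lies in $\Omega_w$ exactly when
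$$\sup_p d(1-b_p(0),w_p)<\infty,$$
and this supremum controls $\|b\|_w$. By (1),
$$-2\pi i\,A_p^{-1}\Phi_p^b(i)=2\pi-\ell_p(r_0).$$
This point is within $d$-distance $2\pi$ of $1-b_p(0)$, because both have real part at least $1$ and they differ by at most $2\pi$. The same holds for $\tilde b$. Finally, $W$ moves $\Phi_p^b(i)$ a distance at most $C(K)$. ∎

**Lemma 3.** Let $b^t$, $t\in\mathbb D$, be framed riggings with each $b_p^t(z)$ holomorphic in $t$. Then $b^t=W_t\cdot b^0$ for maps $W_t\in\mathcal Q$ whose Beltrami coefficients are holomorphic in $t$ and have norm at most $|t|$.

*Proof.* By Hartogs' theorem, $\Phi_p^{b^t}(\tau)$ is holomorphic in $t$. Send $\gamma\Phi_p^{b^0}(\tau)$ to $\gamma\Phi_p^{b^t}(\tau)$, and fix the complement of $\mathbb H$. By (2), this is a well-defined holomorphic motion commuting with $\Gamma$. Apply (F5). ∎

By (F4), there is an absolute constant $c_0\ge2$ with the following property. If $f(0)=0$ and $\|\log f'\|_*\le\frac12$, then the $3$-qc extension satisfies $|f|<r_0e^{c_0}|f'(0)|$ on $\mathbb D_2$. By (F2), the nonempty open convex set
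$$V_w=\Big\{b\in B_w:\ \sup_p\|b_p\|_*<\tfrac12,\quad \sup_p\frac{\operatorname{Re}b_p(0)+c_0}{w_p}<0\Big\}$$
is therefore contained in $\Omega_w$.

For $0<s\le1$, the family
$$b^{[s]}_p(z)=b_p(sz)+\log s$$
frames the rigging $\phi_p(sz)$. Put $s_0=e^{-c_0-1}$. Then $\|b_p^{[s_0]}\|_*\le6s_0<\frac12$ and $\operatorname{Re}b_p^{[s_0]}(0)+c_0=-m_p$. Hence
$$b\in\Omega_w\implies b^{[s_0]}\in V_w.\tag{3}$$

**Proposition 4.** $\Omega_w$ is a single equivalence class, and it is open in $B_w$.

*Proof.* By Lemma 2, $\Omega_w$ is a union of classes. By Lemma 3, each class meets $V_w$ in an open set. Since $V_w$ is connected, it lies in one class.

Let $b\in\Omega_w$. Take a radial qc self-map of $\mathbb D$ that is $z\mapsto s_0z$ on $\mathbb D_{1/2}$ and the identity on the circle. Lift it to a vertical stretch of $\mathbb H$. Gluing with $\theta_p(z)=\phi_p(2z)$ shows that $b$ is equivalent to $b^{[s_0]}$. The first assertion now follows from (3).

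For openness, fix $b\in\Omega_w$, with $m_p\ge\delta w_p$ for all $p$. Let $\|u\|_w\le\varepsilon$, and put $g_p(z)=\int_0^z e^{b_p+u_p}$. We show that $b+u$ is a framed rigging when $\varepsilon$ is small. Lemmas 3 and 2, applied to $b+tu$, then show that $\Omega_w$ contains the open $\varepsilon$-ball about $b$.

*Univalence.* We have
$$S_{g_p}-S_{f_p}=u_p''-b_p'u_p'-\tfrac12(u_p')^2.$$
By Cauchy's estimate and (F1), its weighted norm is $O(\varepsilon)$, uniformly in $p$. By (F3) and (F4), all the $g_p$ are univalent for small $\varepsilon$.

*Closeness.* For $|z|=r$ we have $|u_p(z)-u_p(0)|\le\frac\varepsilon2\log\frac{1+r}{1-r}$. So (F3) gives, on $\mathbb D$,
$$|e^{-u_p(0)}g_p-f_p|\le\eta(\varepsilon)|f_p'(0)|,\tag{4}$$
where
$$\eta(\varepsilon)=C\int_0^1(1-r)^{\alpha-1}\Big[\Big(\frac{1+r}{1-r}\Big)^{\varepsilon/2}-1\Big]dr\longrightarrow0\quad\text{as }\varepsilon\to0.$$

*Disjointness.* By (F3), there is $\rho<1$ with $f_q(\mathbb D_{3/2})\subset\mathbb D_\rho$ for all $q$. Thus $\phi_q(\mathbb D_{3/2}\setminus\{0\})$ lies within a fixed hyperbolic distance of the cusp region $\Pi_q(\mathbb D_{r_0}\setminus\{0\})$. On the other hand, the distance from $\Pi_p(\mathbb D_r\setminus\{0\})$ to the complement of $\Pi_p(\mathbb D_{r_0})$ tends to infinity as $r\to0$, uniformly in $p$. By (F2), there is therefore $r_1<r_0$ with
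$$\Pi_p(\mathbb D_{r_1})\cap\phi_q(\mathbb D_{3/2})=\emptyset\qquad(p\ne q).\tag{5}$$

Assume $\varepsilon\le\delta/2$ and $\eta(\varepsilon)\le1$. Then (4) gives $|g_p|\le(C+1)e^{1-\delta w_p/2}$. Choose $N$, independently of $\varepsilon$, so that
$$g_p(\mathbb D)\subset\mathbb D_{r_1}\qquad\text{if }w_p>N.$$
If $w_p\le N$, then $|u_p(0)|\le N\varepsilon$. After decreasing $\varepsilon$, (4) and (F3) give
$$g_p(\mathbb D)\subset f_p(\mathbb D_{3/2})\qquad\text{if }w_p\le N.$$

In both cases $\Pi_p\circ g_p$ is injective. Images of the first kind are mutually disjoint by (F2), and those of the second kind by uniformity. Images of different kinds are disjoint by (5). ∎

*Proof of the last assertion of Theorem B.* Apply Lemma 3 to the discs through the centre of a coordinate ball. The equivalence class of $b^t$ is locally constant, so it is always $\Omega_w$. On the ball of half the radius, the maps $W_t$ are $3$-qc, so $\|b^t\|_w$ is bounded there by Lemma 2. Apply (F7). ∎

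## 4. Proof of Theorem C

Frame $\phi$ by some $b\in\Omega_w$. The constants
$$b^\circ_p=\log r_0-w_p$$
also define a point $b^\circ\in\Omega_w$. Its closed discs lift to a locally finite family of disjoint horoballs, whose complement in $\mathbb H$ is a simply connected domain.

By Proposition 4, an element of $\mathcal Q$ carries this configuration to that of $b$. Hence $Y$ is a domain, and $U=\Pi^{-1}(Y)$ is its universal cover. The set $E=\widehat{\mathbb C}\setminus U$ is the union of the closed lower half-plane and the closures of the sets $\gamma\Phi_p^b(\mathbb H)$. The boundaries of these sets have measure zero.

For $\mu\in M(X)$, let $F^\mu$ be the qc map of the sphere fixing $0,1,\infty$ whose coefficient is the lift of $\mu$ on $\mathbb H$ and zero elsewhere. As usual, $[\mu]=[\nu]$ in $T(X)$ exactly when $F^\mu=F^\nu$ outside $\mathbb H$. For $\mu,\nu\in M(Y)\subset M(X)$, we claim that
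$$[\mu]=[\nu]\text{ in }T(Y)\iff F^\mu=F^\nu\text{ on }E.\tag{6}$$
This is the viewpoint of Lieb's Teichmüller space of a closed set.

If the maps agree on $E$, apply Lemma 1(b) to $(F^\nu)^{-1}F^\mu$. Conversely, if $[\mu]=[\nu]$ in $T(Y)$, there is a trivial $h:U\to U$ such that $F^\nu h$ has coefficient $\mu$ on $U$. Extend $h$ by the identity, using Lemma 1(a). Then $F^\nu h$ and $F^\mu$ have the same coefficient and normalization, so they coincide. This proves (6).

Thus $\mathcal C$ is well defined. It is holomorphic by (F6).

**Change of base point.** Let $h:\Sigma\to\Sigma'$ have coefficient in $M(Y)$. Then $h\circ\phi$ is a uniform rigging. On the cusp coverings, $h$ lifts to uniformly qc self-maps of $\mathbb D$ fixing $0$. By Koebe, $m_p$ is comparable to $1-\log|f_p(1/2)|$. Mori's inequality therefore shows that $h\circ\phi$ has depth comparable to $w$.

If $\tilde h:\mathbb H\to\mathbb H$ lifts $h$, the maps $\tilde h\Phi_p^b$ frame $h\circ\phi$. The corresponding maps $A_p$ for $X'$ are free up to real translations. Choose them so that this framing is real at $0$. It then lies in $\Omega_w(\Sigma',P')$.

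Composition with $h$ gives biholomorphisms $T(h(Y))\to T(Y)$ and $T(X')\to T(X)$ that intertwine the capping maps. So it suffices to study the derivative and the fibre at the base point.

**Split submersion.** Let $\psi_p:\mathbb D\to\phi_p(\mathbb D_2)$ be conformal, with $\psi_p(0)=p$. By (F3), there is $\rho<1$ with $\phi_p(\overline{\mathbb D})\subset\psi_p(\mathbb D_\rho)$ for all $p$.

Let $\mu$ be a bounded Beltrami differential on $X$. Work in the coordinate $\zeta=\psi_p^{-1}$. Put $\mathbb A=\{\sqrt\rho<|\zeta|<1\}$ and
$$c_n=\int_{\mathbb D_\rho}\mu\,\zeta^n\,dA,\qquad \nu_p=\frac{\mathbf 1_{\mathbb A}}{\operatorname{area}\mathbb A}\sum_{n\ge-1}c_n\zeta^{-n}.$$
Since $|c_n|\le2\pi\rho^{n+2}\|\mu\|_\infty$, we have $\|\nu_p\|_\infty\le C(\rho)\|\mu\|_\infty$.

An integrable holomorphic quadratic differential $\omega$ on $X$ has at most a simple pole at $p$. Write $\omega=\sum_{n\ge-1}a_n\zeta^n\,d\zeta^2$. Integrating over circles gives
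$$\int_{\mathbb A}\nu_p\,\omega=\sum_{n\ge-1}a_nc_n=\int_{\mathbb D_\rho}\mu\,\omega.$$

Define $S\mu$ by replacing $\mu$ with $0$ on every $\psi_p(\mathbb D_\rho)$ and adding all the $\nu_p$. The sets $\psi_p(\mathbb D)$ are disjoint, so $S:L^\infty(X)\to L^\infty(Y)$ is a bounded linear map. Summing over $p$ gives $\int(S\mu)\,\omega=\int\mu\,\omega$ for every $\omega$.

By (F6), the projection $L^\infty(X)\to T_0T(X)$ has a bounded right inverse. Following it by $S$ and by the projection to $T_0T(Y)$ gives a bounded right inverse of $d\mathcal C$. Hence $\mathcal C$ is a split submersion.

**Surjectivity.** We first show that a $K$-qc self-map $k$ of $\mathbb D$ fixing $0$ has the same boundary values as a $K'(K,\rho)$-qc map $\hat k$ that fixes $0$ and is conformal on $\mathbb D_\rho$.

Lift $k$ to $\mathbb H$. The boundary map $u$ of the lift is quasisymmetric, with constant depending only on $K$, and $u(x+1)=u(x)+1$. Consider its Beurling–Ahlfors extension
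$$\tfrac12\int_0^1\big(u(x+ty)+u(x-ty)\big)dt+i\int_0^1\big(u(x+ty)-u(x-ty)\big)dt.$$
It commutes with $\tau\mapsto\tau+1$ and is a real translation on the line $y=1$. Replace it by that translation for $y>1$, and descend to $\mathbb D$. The result is a rotation on $\mathbb D_{r_0}$. To obtain $\hat k$, precompose with a radial qc map that fixes the circle and sends $\mathbb D_\rho$ linearly onto $\mathbb D_{r_0}$.

Now let $h:X\to X'$ be any qc map, extended over $P$. Write $h\psi_p=\tilde\psi_pk_p$, where $\tilde\psi_p$ is conformal and $k_p$ is a self-map of $\mathbb D$ fixing $0$. Glue the lifts of $k_p^{-1}\hat k_p$ that are the identity on $\mathbb R$, with $\theta_p=\psi_p$. This gives a Teichmüller-trivial self-map $h_0$ of $X$ with $hh_0\psi_p=\tilde\psi_p\hat k_p$. Thus $hh_0$ represents $[h]$ and has coefficient in $M(Y)$. This proves (1).

**The fibre.** A point $[\mu]\in T(Y)$ lies in $\mathcal C^{-1}([0])$ exactly when $F^\mu\in\mathcal Q$. Consider
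$$\mathcal C^{-1}([0])\to\Omega_w,\qquad[\mu]\mapsto F^\mu\cdot b.\tag{7}$$
This map is well defined and injective by Lemma 2 and (6). It is surjective by Proposition 4, and locally bounded by Lemma 2.

The values $F^\mu(\Phi^b_p(\tau))$ are holomorphic on $T(Y)$, by the Ahlfors–Bers theorem, (6) and (F6). By (1), the functions $\ell_p$ of $F^\mu\cdot b$ depend holomorphically on the point of the fibre. So does its framing, which equals $\ell_p+\log(1+z\ell_p')$. By (F7), the map (7) is holomorphic.

For the inverse, take an affine disc $b^t$ in $\Omega_w$ centred at $W\cdot b$. By Lemma 3, $b^t=(W_tW)\cdot b$. The coefficient of $W_tW$ lies in $M(Y)$ and is holomorphic in $t$. So the inverse of (7) is holomorphic on complex lines. It is bounded in the Bers embedding, hence holomorphic. This proves (2).

**Twists.** For $n\in\Lambda_w$, Proposition 4 gives $W_n\in\mathcal Q$ with $W_n\cdot b=b+2\pi in$. Equivalently,
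$$W_n\Phi_p^b(\tau)=\Phi_p^b(\tau+n_p).$$
The induced map of $\Sigma$ fixes all the discs pointwise and twists $n_p$ times about the $p$-th boundary curve.

By (6), $F^\mu\mapsto F^\mu W_n$ defines an action of $\Lambda_w$ on $T(Y)$. It acts by biholomorphic Teichmüller isometries and preserves each fibre. Under (7) it is translation by $2\pi in$. The same holds in every fibre, since $\tilde hW_n\tilde h^{-1}$ is the corresponding twist after a change of base point.

The part of $\widetilde T_w$ over $[h]$ is the set of uniform riggings of $(\Sigma',P')$ with depth comparable to $w$. This set is $\Omega_w(\Sigma',P')/2\pi i\Lambda_w$, which proves (3).

If $w$ is bounded, then $2\pi i\Lambda_w$ is discrete in $B_w$. A free isometric action with discrete orbits is a covering action with Hausdorff quotient. The fibres of the quotient are identified with $\mathcal O(\Sigma',P')$ by the covering (8) below.

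If $w$ is unbounded, the single twist about $p$ is a translation of norm $2\pi/w_p$. These norms accumulate at $0$, so no orbit is discrete. This proves (4). ∎

**Example: uniformity cannot be dropped.** Let $\Sigma=\mathbb C$ and $P=\mathbb Z+i\mathbb Z$. Let $\phi_p$ map onto an analytic Jordan domain compactly contained in the open unit square centred at $p$. Choose these domains so large that $Y$ has finite area. The proof of (6) still applies, so $\mathcal C$ is defined and holomorphic.

If $d\mathcal C$ were onto at the base point, the open mapping theorem would give $\int_X|\omega|\le C\int_Y|\omega|$ for all integrable holomorphic $\omega$ on $X$. But
$$\omega_n=\frac{dz^2}{(z-n)(z-n-1)(z-n-2)}$$
has norm on $X$ independent of $n$, while $\int_Y|\omega_n|\to0$. So $\mathcal C$ is not a submersion.

## 5. Completion of the proof of Theorem B

### Contractibility

The obvious homotopy $b^{[s]}$ is in general discontinuous at $s=1$, because dilations are not norm continuous on the Bloch space. We therefore first deform all riggings to ones that extend conformally to a larger disc.

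Use (7) with base rigging $b^\circ$, together with the continuous section in (F6). This gives a continuous map $b\mapsto\mu(b)\in M(Y)$ on $\Omega_w$ with $b=F^{\mu(b)}\cdot b^\circ$.

The map $A_p^{-1}F^{\mu(b)}A_p$ descends to a qc self-map $F_p$ of $\mathbb D$. It fixes $0$ and every point of the circle, and
$$f_p(z)=F_p(r_0e^{-w_p}z).$$
Let $\nu_p$ be the coefficient of $\zeta\mapsto F_p(r_0\zeta)$ on $\mathbb D$. It vanishes for $|\zeta|<e^{-w_p}$.

For $0\le t\le1$, let $g_{p,t}$ be the qc self-map of $\mathbb D$ with coefficient $t\nu_p$ that fixes $0$ and $1$. Put
$$G_{p,t}(z)=g_{p,t}(e^{-w_p}z)\quad(z\in\mathbb D_2),\qquad \chi_p(\zeta)=F_p\big(r_0\,g_{p,1}^{-1}(\zeta)\big).$$
Each $\chi_p$ is conformal, and the maps $\Pi_p\chi_p$ are injective with disjoint images. Hence $(\Pi_p\chi_pG_{p,t})_p$ is a uniform rigging. At $t=1$ it is the given one. We now frame these riggings continuously.

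*Claim 1. There are branches $a_{p,t}=\log G_{p,t}'$ on $\mathbb D$, with $a_{p,0}=-w_p$, such that $(b,t)\mapsto(a_{p,t})_p\in B_w$ is continuous.*

Consider the unit ball of the Banach space of bounded families $\lambda=(\lambda_p)$ in $L^\infty(\mathbb C)$ with $\lambda_p=0$ for $|\zeta|<e^{-w_p}$. Let $G_p^\lambda(z)$ be the value at $e^{-w_p}z$ of the qc map with coefficient $\lambda_p$ that fixes $0,1,\infty$. Let $a_p^\lambda=\log(G_p^\lambda)'$ be the branch that is holomorphic in $\lambda$ and equals $-w_p$ at $\lambda=0$.

For $\|\lambda\|\le k<1$ we have $|G_p^\lambda|\le C(k)$ on $\mathbb D$, so $\operatorname{Re}a_p^\lambda(0)\le\log C(k)$. The Borel–Carathéodory inequality gives $|a_p^\lambda(0)|\le C'w_p$ on every smaller ball, with $C'$ independent of $p$. By (F1) and (F7), $\lambda\mapsto a^\lambda\in B_w$ is holomorphic. The claim follows by taking $\lambda_p$ to be $t\nu_p$, extended by reflection in the unit circle.

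*Claim 2. Let $c_p=\log\chi_p'$ be the branch with $c_p(0)=b_p(0)-a_{p,1}(0)$. Then $c_p$ depends continuously on $b$, uniformly in $p$ and uniformly on compact subsets of $\mathbb D$.*

Fix $b_*\in\Omega_w$, and mark the corresponding objects with a star. By (F3), $\chi_p\to\chi_{p*}$ uniformly on $\mathbb D$ and in $p$ as $b\to b_*$.

The image $\chi_{p*}(\mathbb D)=F_{p*}(\mathbb D_{r_0})$ contains a disc about $0$ of radius independent of $p$. By Schwarz and Koebe, $|\chi_{p*}'|$ is bounded below on compact sets, uniformly in $p$. Thus $\chi_p'/\chi_{p*}'\to1$ uniformly on compact sets and in $p$.

For each $p$, the function $c_p-c_{p*}$ is a logarithm of this quotient that is continuous in $b$ and vanishes at $b_*$. On a given compact disc, and for $b$ in a small ball about $b_*$, it is therefore the principal logarithm. This proves the claim.

Now define
$$\beta_t(b)_p=a_{p,t}+c_p\circ G_{p,t}.$$
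This frames the rigging above and lies in $B_w$. If $F^{\mu(b)}$ is $K$-qc, then Schwarz and Mori give
$$|(\chi_pG_{p,t})'(0)|\le16e^{-w_p/K}.$$
So the depth is at least $\max(1,w_p/K-2)\ge w_p/(3K)$. Hence $\beta_t(b)\in\Omega_w$.

Locally in $b$, the maps $G_{p,t}|_{\mathbb D}$ take values in a fixed compact subdisc, on which the $c_p'$ are uniformly bounded by (F1). By (F3), these maps vary continuously with $(b,t)$ in the sup norm, uniformly in $p$. Also $\|u\|_w\le2\sup_p\sup_{\mathbb D}|u_p|$. The two claims therefore show that $\beta$ is continuous.

We have $\beta_1(b)=b$. Follow $\beta$ down to $t=0$, and then follow
$$\beta_0(b)^{[s]}_p(z)=\log s-w_p+c_p(se^{-w_p}z),\qquad 1\ge s\ge s_0.$$
This stays in $\Omega_w$. It is jointly continuous by Claim 2, because $|se^{-w_p}z|\le1/e$. By (3), it ends in the convex set $V_w\subset\Omega_w$. Hence $\Omega_w$ is contractible.

### Completeness

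We use an argument going back to Earle [E]. Let $d_T$ and $c_T$ be the Teichmüller and Carathéodory distances on $T(Y)$, with the disc normalized so that the distance from $0$ to $r$ is $\operatorname{artanh}r$. Centre the Bers embedding at $x$. By (F6) and Hahn–Banach, the image of $y$ has norm at most $6\tanh c_T(x,y)$. By Ahlfors–Weill,
$$\tanh d_T(x,y)\le3\tanh c_T(x,y).$$

Holomorphic maps do not increase the Carathéodory distance. So a Carathéodory-Cauchy sequence in $\Omega_w$ gives a $d_T$-Cauchy sequence in the closed fibre $\mathcal C^{-1}([0])$. It converges there, and hence in $\Omega_w$. This proves Carathéodory completeness. The Kobayashi distance is continuous and at least as large, so it too is complete.

### Domain of holomorphy

Suppose that $\Omega_w$ is not a domain of holomorphy. Then there are a connected open set $V\not\subset\Omega_w$ and a component $V_0$ of $V\cap\Omega_w$ such that every holomorphic function on $\Omega_w$ extends from $V_0$ to $V$.

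If $F:\Omega_w\to\mathbb D$ is holomorphic, its extension also takes values in $\mathbb D$, because $1/(F-c)$ extends for every $|c|\ge1$. Choose $x_n\in V_0$ converging to a point $x\in V\cap\partial V_0$. Then $x\notin\Omega_w$. The Schwarz lemma on a ball about $x$ shows that $(x_n)$ is Carathéodory-Cauchy in $\Omega_w$. By the preceding paragraph it converges in $\Omega_w$, a contradiction. ∎

## 6. Proof of Theorem A

Take $w\equiv1$. The map
$$b\mapsto\big(b_p',e^{b_p(0)}\big)_p\tag{8}$$
is a holomorphic covering of $B_1$ onto the open subset of $\ell^\infty(P;A^1_\infty\oplus\mathbb C)$ where the second coordinates are bounded away from zero. Its deck group is $2\pi i\,\ell^\infty(P,\mathbb Z)$. The preimage of $J(\mathcal O(\Sigma,P))$ is $\Omega_1$.

By Theorem B, $J(\mathcal O(\Sigma,P))$ is a domain with contractible universal cover and fundamental group $\ell^\infty(P,\mathbb Z)$. Open subsets of Banach spaces have the homotopy type of CW complexes. For $|P|=n$, the domain is thus a $K(\mathbb Z^n,1)$, homotopy equivalent to $(S^1)^n$. This proves (3).

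The Kobayashi distance of the quotient is the infimum of the distances between lifts. So every Cauchy sequence has a subsequence with a Cauchy lift. This proves (2).

For finite $P$, the charts of [RS2] are $\phi\mapsto(\zeta_p\circ\phi_p)_p$, where the $\zeta_p$ are coordinates on disjoint simply connected neighbourhoods of the closed discs. Our chart differs from these by left composition with the univalent lifts of $\zeta_p^{-1}$ through $\Pi_p$. The composition lemma of [RS2, §3] says that left composition with a univalent map fixing $0$, defined near the closure of the image, is locally holomorphic in the coordinates $(f''/f',f'(0))$. Applying it in both directions shows that the two complex structures agree.

It remains to show that every interior point of $J(\mathcal G)$ comes from $\mathcal O(\Sigma,P)$. We need a theorem of Astala and Gehring [AG] with control of the constant, so we include a proof.

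**Lemma 5.** Let $f$ be bounded and univalent on $\mathbb D$. Suppose that $\int_0^z f'e^u$ is univalent whenever $\|u\|_*<\varepsilon$. Then $f(\mathbb D)$ is a $K(\varepsilon)$-quasidisc.

*Proof.* Let $z_1,z_2\in\mathbb D$ have hyperbolic distance $d\ge1$, in curvature $-1$. Composing $\varepsilon\operatorname{artanh}$ with a disc automorphism gives $u$ with $\|u\|_*=\varepsilon$ and $u(z_2)-u(z_1)=\varepsilon d/2$. For $|t|<1$, put $f_t=\int_0^z f'e^{tu}$ and
$$H_j(t)=\log\frac{5\,|f_t(z_2)-f_t(z_1)|}{(1-|z_j|^2)\,|f_t'(z_j)|},\qquad j=1,2.$$
These functions are harmonic, and they are positive by the Koebe growth theorem. Harnack's inequality gives $H_1(\frac12)\le3H_1(0)$. Therefore
$$\frac{\varepsilon d}4=(H_1-H_2)(\tfrac12)-(H_1-H_2)(0)\le2H_1(0)+H_2(0),$$
and so
$$\frac{\varepsilon d}4\le3\log\frac{5\,|f(z_1)-f(z_2)|}{\min_j\operatorname{dist}(f(z_j),\partial f(\mathbb D))}.$$

The quasihyperbolic distance $k$ of $D=f(\mathbb D)$ is at most twice the hyperbolic distance. Hence, for all $x_1,x_2\in D$,
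$$k(x_1,x_2)\le C(\varepsilon)\Big[1+\log\Big(1+\frac{|x_1-x_2|}{\min_j\operatorname{dist}(x_j,\partial D)}\Big)\Big].$$
By Gehring–Osgood [GO], this inequality makes $D$ a uniform domain. By Martio–Sarvas [MS], a bounded simply connected uniform domain is a quasidisc. Both implications are quantitative. ∎

Let $J(\phi)$ be an interior point of $J(\mathcal G)$. The second coordinates never vanish on $J(\mathcal G)$, so $c=\inf_p|f_p'(0)|>0$. Thus $\phi$ has bounded depth and has a framing $b\in B_1$. For some $\varepsilon>0$, every $b+u$ with $\|u\|_1<\varepsilon$ is a framed rigging.

By Lemma 5, the $f_p$ extend to uniformly qc maps of the sphere. By Koebe, the points $f_p(0)$ and $f_p(\pm\frac12)$ are uniformly separated, so these extensions are equicontinuous. Let $N_p(\delta)$ be the Euclidean $\delta$-neighbourhood of $f_p(\mathbb D)$. For each $\delta>0$ there is then $R>1$ with $f_p(\mathbb D_R)\subset N_p(\delta)$ for all $p$.

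It therefore suffices to find $\delta>0$ such that $N_p(\delta)\subset\mathbb D$ for all $p$ and the maps $\Pi_p|_{N_p(\delta)}$ are injective with disjoint images.

Call $L(z)=z+a_1z+a_2z^2$ *admissible* if $|a_1|,|a_2|\le\eta$. Here $\eta$ is fixed so small that $|\log L'|<\varepsilon/3$ on $\mathbb D$. For any choice of admissible $L_p$, the family $(\Pi_pL_pf_p)_p$ is a rigging, since it corresponds to $u_p=\log L_p'\circ f_p$.

*Disjointness.* Each $f_p(\mathbb D)$ contains $\mathbb D_{c/4}$. So there is $\delta_0>0$, independent of $p$, such that every point of $N_p(2\delta_0)$ lies in $L(f_p(\mathbb D))$ for some admissible linear $L$. Since the $L_p$ can be chosen independently, $N_p(2\delta_0)\subset\mathbb D$ and the sets $\Pi_p(N_p(2\delta_0))$ are pairwise disjoint. In particular, $N_p(\delta_0)\subset\mathbb D_{1-\delta_0}$.

*Injectivity.* There is $\sigma>0$, depending only on $\delta_0$, with the following property:
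$$x\ne y\in\mathbb D_{1-\delta_0},\quad\Pi_p(x)=\Pi_p(y)\quad\Longrightarrow\quad|x|,\ |y|,\ |x-y|\ge\sigma.$$
Indeed, such $x$ and $y$ are nonzero. By (F2), their lifts under $\mathbf e$ have imaginary parts in a fixed compact subinterval of $(0,\infty)$. This bounds $|x|$ and $|y|$ below. The corresponding strip lies within bounded distance of the line $\operatorname{Im}\tau=2$, where (F2) gives an absolute lower bound for the injectivity radius of $X$. So the injectivity radius is uniformly bounded below on the strip, which bounds $|x-y|$ below.

Suppose that such a pair $x,y$ lies in $N_p(\delta)$, where $\delta<\min(\delta_0,\sigma/4)$. Choose $x_0,y_0\in f_p(\mathbb D)$ within $\delta$ of $x,y$ respectively. The equations
$$L(x_0)=x,\qquad L(y_0)=y$$
are linear in $(a_1,a_2)$. Their determinant $x_0y_0(y_0-x_0)$ has modulus at least $(\sigma/2)^3$. The solution is therefore $O(\delta/\sigma^3)$, so $L$ is admissible once $\delta$ is small, independently of $p$. But then $\Pi_pLf_p$ is not injective, a contradiction.

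Hence $\phi$ is uniform. This proves (1) and completes the proof of Theorem A. ∎
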